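\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\gf}{\mathrm{GF}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\one}{\mathbf{1}}

\title{Linear Codes of Length $q+1$ Whose Supports Are Invariant under $\PSL_2(q)$ or $\PGL_2(q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ding, Tang and Tonchev proved that only four trivial codes over $\gf(2^h)$ are invariant under the permutation action of $\PGL_2(2^m)$. They also found nontrivial codes for which the set of supports is invariant. This paper classifies codes under that weaker hypothesis, for even and odd $q$. The first objective is to determine all linear codes of length $q+1$, of any dimension, whose supports are invariant under $\PSL_2(q)$. This is done over the fields with at most five elements for every $q\ge 13$, and over each prime field for all sufficiently large $q$. The second objective concerns arbitrary finite fields. For $q\ge13$ we determine all non-MDS codes with $\PGL_2(q)$-invariant supports whose minimum distance or dual distance is at most $4$, and we show that the corresponding rigidity fails at distance $5$. As an application, the $q$-dimension of every $\PGL_2(q)$-invariant $3$-$(q+1,4,\lambda)$ design is found. For the $3$-$(q+1,4,2)$ designs of Ding, Tang and Tonchev it equals $q-3$, as they expected.
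\end{abstract}

\section{Introduction}

A $t$-$(v,k,\lambda)$ design is a family of $k$-subsets of a $v$-set, called blocks, that covers each $t$-subset exactly $\lambda$ times. The \emph{$q$-dimension} $\dim_q\bD$ of a design $\bD$, introduced by Tonchev \cite{Ton}, is the least dimension of a linear code over $\gf(q)$ in which every block is the support of a codeword.

Throughout, $q=p^m$ with $p$ prime, $K$ is a finite field, and $\Kb$ is its algebraic closure. Codes are linear, with coordinates indexed by $E=\PG(1,q)=\gf(q)\cup\{\infty\}$. A \emph{rescaling} of a code $\C$ is a code $\mathbf a\cdot\C=\{(a_xc_x)_{x\in E}:\mathbf c\in\C\}$ with all $a_x\neq0$. The zero code, the repetition code and their duals are called \emph{trivial}.

A permutation group $G$ on $E$ can be a symmetry group of $\C$ in three senses, each implying the next:
\begin{enumerate}
\item[(1)] $G$ maps $\C$ to itself;
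\item[(2)] every element of $G$ maps $\C$ to a rescaling of $\C$;
\item[(3)] $G$ preserves the set of supports of the codewords of $\C$.
\end{enumerate}
In case (3) we say that $\C$ has \emph{$G$-invariant supports}. This is all that is needed to obtain designs: if $G$ is $t$-homogeneous, the supports of each size $w\ge t$ that occurs form a $t$-design.

Ding, Tang and Tonchev \cite[Theorem 11]{DTT} showed that (1) forces $\C$ to be trivial when $G=\PGL_2(2^m)$ and $K=\gf(2^h)$. Liu, Ding, Mesnager, Tang and Tonchev \cite{Liu} extended this to every characteristic $p$; see also Mortimer \cite{Mor}. Condition (2) is a matter of representation theory \cite{KS}, and the submodule lattices needed for $\PGL_2(q)$ in characteristic $p$ are due to Bardoe and Sin \cite{BS}. Recently Wang, Wu and Hu \cite{WWH} built $3$-designs from such modules, and Baek and Kim \cite{BK} classified the six-dimensional codes over $\gf(2^m)$ that satisfy (2).

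Condition (3) provides no action of the group on the code, so these methods do not apply to it. The results known to us are constructions. Codes with parameters $[q+1,4,q-4]$ and $[q+1,q-3,4]$ were given in \cite{DTT}, and further families in \cite{XTL,WTD}. Wei, Qiang and Hong \cite{WQH} identified the designs of \cite{WTD} in terms of the Witt spherical geometries.

The first objective of this paper is a classification under (3), with $\PSL_2(q)$ in place of $\PGL_2(q)$. The two groups coincide for even $q$. Theorem \ref{thm:A} shows that (3) implies (2), and lists all the codes, when $K$ is a prime field or $\gf(4)$ and $q$ exceeds a bound depending only on $K$. There is no restriction on the dimension, and $K$ need not have characteristic $p$. The main outside tool is a theorem of Geelen and Whittle \cite{GW} on representations of matroids.

The second objective is to treat all finite fields, including $\gf(q)$, when there are codewords of weight $4$. Theorem \ref{thm:B} shows that a single $\PGL_2(q)$-orbit of supports of size $4$ forces dimension at least $q-3$, and it determines the codes that meet this bound. This gives a converse to the constructions above (Corollary \ref{cor:B}). In Section \ref{sec:dim} we deduce the $q$-dimension of the $3$-$(q+1,4,2)$ designs, which was left open in \cite[Section 6]{DTT} even for $q=16$. The cases that remain open are stated in Section \ref{sec:end}.

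\section{Preliminaries}

\subsection{Linear groups of degree two}

The group $\PGL_2(q)$ is sharply $3$-transitive on $E$, and $\PSL_2(q)$ is $2$-transitive. If $\gf(r)$ is a subfield of $\gf(q)$, the images of $\PG(1,r)$ under $\PGL_2(q)$ are the \emph{$\gf(r)$-sublines}. Those through $\infty$ become, after $\infty$ is removed, the lines of the affine space $\gf(q)$ over $\gf(r)$.

For $q\ge13$ we use two classical facts \cite[II.8.28 and V.25.7]{Hup}.
\begin{enumerate}
\item[(G1)] Every proper subgroup of $\PSL_2(q)$ has index at least $q+1$.
\item[(G2)] $\SL_2(q)$ is perfect and has trivial Schur multiplier, so all its central extensions split.
\end{enumerate}

\subsection{Linear codes and their matroids}

We follow \cite{Ox} for matroids. The matroid $M(\C)$ has rank function $\rk(S)=\dim\C|_S$ for $S\subseteq E$. Its cocircuits are the minimal nonempty supports of $\C$, and its circuits are those of $\C^\perp$. Conversely, the rank function gives the number of codewords with any given support, by inclusion and exclusion. Hence $\C$ has $G$-invariant supports if and only if $G$ preserves $M(\C)$, and this property passes to $\C^\perp$.

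Let $\rk^*$ be the rank function of $M(\C^\perp)$. The connectivity function
\[
\kappa(S)=\rk(S)+\rk^*(S)-|S|
\]
is submodular and satisfies $\kappa(S)=\kappa(E\setminus S)$. The matroid is \emph{$4$-connected} if $\kappa(S)\ge\min\{|S|,|E\setminus S|,3\}$ for all $S$. The following theorem collects results of Brylawski and Lucas \cite{BL} for $|K|\le3$, Kahn \cite{Kahn} for $|K|=4$, Oxley, Vertigan and Whittle \cite{OVW} for $|K|=5$, and Geelen and Whittle \cite[Theorem 1.1]{GW}.

\begin{theorem}\label{thm:reps}
Let $M$ be a $4$-connected matroid. Up to rescaling, there are at most $6$ codes over $K$ with matroid $M$ if $|K|\le5$. For every prime $\ell$ there is a constant $\gamma(\ell)$, independent of $M$, such that there are at most $\gamma(\ell)$ of them if $K=\gf(\ell)$.
\end{theorem}

We write $\overline{\C}=\Kb\otimes\C$ for the lifted code, which has the same matroid as $\C$. The next lemma is standard.

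\begin{lemma}\label{lem:scalar}
Let $M(\C)$ be connected. If $\mathbf a\in\Kb^E$ and $\mathbf a\cdot\overline\C\subseteq\overline\C$, then $\mathbf a$ is constant. If $\C'$ is a code over $K$ and $\overline{\C'}$ is a rescaling of $\overline\C$, then $\C'$ is a rescaling of $\C$.
\end{lemma}

\begin{proof}
The eigenspaces of multiplication by $\mathbf a$ split $\overline\C$ into a direct sum of codes supported on the level sets of $\mathbf a$. By connectivity there is only one level set. For the second claim, the solutions of $\mathbf a\cdot\overline\C\subseteq\overline{\C'}$ are therefore the multiples of one vector without zero entries. They are the solutions of a linear system over $K$, so that vector can be taken in $K^E$.
\end{proof}

\section{Monomial representations of $\SL_2(q)$ on the projective line}\label{sec:mono}

This section describes the codes that satisfy (2) for $G=\PSL_2(q)$. It mostly assembles known representation theory in the form needed later.

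For a character $\chi:\gf(q)^*\to K^*$, put
\[
V_K(\chi)=\{f:\gf(q)^2\setminus\{0\}\to K\ :\ f(sv)=\chi(s)f(v)\text{ for all }s\in\gf(q)^*\}.
\]
We identify $V_K(\chi)$ with $K^E$ by writing $f(x)=f(x,1)$ and $f(\infty)=f(1,0)$. The group $\GL_2(q)$ acts on it by the monomial maps $(gf)(v)=f(g^{-1}v)$. A \emph{submodule} means an $\SL_2(q)$-submodule unless another group is named. The following lemma is an instance of the method of Knapp and Schmid \cite{KS}.

\begin{lemma}\label{lem:lift}
Let $q\ge13$. If every element of $\PSL_2(q)$ maps $\C$ to a rescaling of $\C$, then some rescaling of $\C$ is a submodule of some $V_K(\chi)$.
\end{lemma}

\begin{proof}
The components of $M(\C)$ are permuted by a $2$-transitive group. So $M(\C)$ is connected unless $\C$ is $0$ or $K^E$, and those cases are clear. By Lemma \ref{lem:scalar}, the monomial automorphisms of $\C$ with permutation part in $\PSL_2(q)$ form a central extension of $\PSL_2(q)$ by $K^*$. Its pullback to $\SL_2(q)$ splits by (G2). Thus $\SL_2(q)$ acts monomially on $K^E$, preserving $\C$ and inducing its usual action on $E$.

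Let $v_0=(1,0)$ and let $B$ be the stabilizer of $\infty=\langle v_0\rangle$. The stabilizer of $v_0$ is the derived group of $B$. Hence there is a character $\chi$ such that $(b^{-1}\mathbf c)_\infty=\chi(s)c_\infty$ whenever $bv_0=sv_0$. The rule $f_{\mathbf c}(gv_0)=(g^{-1}\mathbf c)_\infty$ then defines an equivariant map $\mathbf c\mapsto f_{\mathbf c}$ from $K^E$ to $V_K(\chi)$. This map multiplies each coordinate by a nonzero constant.
\end{proof}

We now describe the submodules over $\Kb$. For $\chi=1$, Mortimer \cite{Mor} proved that $\one^\perp/(\one^\perp\cap\langle\one\rangle)$ is simple for $q\geq4$, unless $q$ is odd and $K$ has characteristic $2$. Here $\one$ is the all-one word.

Suppose that $K$ has characteristic $p$. We regard $\gf(q)$ as a subfield of $\Kb$, so that a nontrivial character is $\chi(s)=s^e$ with $1\le e\le q-2$. The functions $x^ay^b$ with $0\le a,b\le q-1$ and $a+b\equiv e\pmod{q-1}$ form a basis of $V_{\Kb}(\chi)$. Let $a_i,b_i,e_i$ denote base-$p$ digits, with indices modulo $m$. The \emph{type} of $x^ay^b$ is the unique $t\in\{0,1\}^m$ such that
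\[
a_i+b_i=n_i(t):=e_i+pt_{i+1}-t_i\qquad\text{for all }i.
\]
The types form the set $T_e=\{t: 0\le n_i(t)\le2p-2\text{ for all }i\}$, ordered componentwise. For an \emph{ideal} $I$ of $T_e$, that is, a downward closed subset, let $\C(e,I)$ be the span of the basis functions whose type is in $I$. With $\mu_i(t)=\min\{n_i(t),2p-2-n_i(t)\}$ we have
\begin{equation}\label{eq:dim}
\dim\C(e,I)=\sum_{t\in I}\ \prod_{i=0}^{m-1}(\mu_i(t)+1).
\end{equation}

\begin{theorem}[Bardoe and Sin \cite{BS}]\label{thm:BS}
For $\chi(s)=s^e$ with $1\le e\le q-2$, the $\GL_2(q)$-submodules of $V_{\Kb}(\chi)$ are the codes $\C(e,I)$. The composition factor $S_t$ belonging to $t\in T_e$ is, as an $\SL_2(q)$-module, the tensor product over $i$ of the $p^i$-th Frobenius twists of $\mathrm{Sym}^{\mu_i(t)}(\Kb^2)$.
\end{theorem}

By the classification of the simple $\SL_2(q)$-modules \cite{BN}, each $S_t$ is simple for $\SL_2(q)$, and two of them are isomorphic for $\SL_2(q)$ exactly when they have the same numbers $\mu_i$.

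Suppose next that $q$ is odd and $K$ has characteristic different from $p$. Let $\eta$ be the quadratic character with values $\pm1\in K$; it is trivial in characteristic $2$. Then $V_{\Kb}(\eta)$ contains two submodules of dimension $(q+1)/2$, the \emph{extended generalized quadratic residue codes} \cite{Ward,LM}.

\begin{proposition}\label{prop:list}
Let $q\ge4$. The submodules $N$ of the modules $V_{\Kb}(\chi)$ are the following:
\begin{enumerate}
\item[(I)] the trivial codes;
\item[(II)] for $q$ odd and $\mathrm{char}\,K\ne p$, the two extended generalized quadratic residue codes;
\item[(III)] for $\mathrm{char}\,K=p$, the codes $\C(e,I)$;
\item[(IV)] for $\mathrm{char}\,K=p>2$ and $e=(q-1)/2$, the codes obtained as follows. Take ideals $I\subsetneq I'$ such that $I'\setminus I$ is an antichain closed under $t\mapsto\bar t=(1-t_i)_i$. Then
$\C(e,I')/\C(e,I)=\bigoplus_{t\in I'\setminus I}S_t$,
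and $N/\C(e,I)$ is a sum of graphs of $\SL_2(q)$-isomorphisms $S_t\to S_{\bar t}$, one for each pair $\{t,\bar t\}$ in $I'\setminus I$.
\end{enumerate}
\end{proposition}

\begin{proof}
The listed codes are submodules, so it remains to show that there are no others.

Let $\mathrm{char}\,K\neq p$. Fix a nontrivial additive character $\psi$ of $\gf(q)$. For $a\ne0$, let $\psi_a$ be the word $x\mapsto\psi(ax)$ with entry $0$ at $\infty$. The group $U$ of translations acts semisimply. Its eigenspaces are the lines $\langle\psi_a\rangle$ and the plane of words constant on $\gf(q)$. The diagonal matrices show that $\Omega=\{a:\psi_a\in N\}$ is closed under multiplication by nonzero squares.

If $\Omega=\emptyset$, then $U$ acts trivially on $N$, and so does its normal closure $\SL_2(q)$. Then $N$ consists of constant functions and is trivial. If $\Omega=\gf(q)^*$, the same applies to the submodule $N^\perp$ of $V_{\Kb}(\chi^{-1})$.

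Otherwise $q$ is odd and $\Omega$ is a coset of the squares. Neither $N$ nor $N^\perp$ contains a word of weight one, and the dimensions of their $U$-fixed spaces add up to $2$. So the fixed space of $N$ is spanned by a word equal to $1$ on $\gf(q)$ and to some $c$ at $\infty$. The substitution $(x,y)\mapsto(-y,x)$ turns it into a word $f\in N$ with $f(0)=c\chi(-1)$ and $f(x)=\chi(x)$ on $\gf(q)^*$. For every nonzero $a\notin\Omega$ we get
\[
0=\sum_{x\in\gf(q)}f(x)\psi(-ax)=\chi(-1)\bigl(c+\chi(a)^{-1}\Gamma\bigr),
\qquad \Gamma=\sum_{x\ne0}\chi(x)\psi(x)\ne0 .
\]
Hence $\chi^2=1$, and $N$ is determined by $\chi$ and $\Omega$. If $\chi=1$, then $c=1$, so $\one\in N$, and likewise $\one\in N^\perp$. Mortimer's result then gives $\mathrm{char}\,K=2$. Thus $\chi=\eta$ in every case, and the two possible modules are those in (II).

Now let $\mathrm{char}\,K=p$. If $\chi=1$, the module is the direct sum of the nonisomorphic simple modules $\langle\one\rangle$ and $\one^\perp$, which gives (I). Let $\chi\ne1$. If $N$ is invariant under $\GL_2(q)$, then Theorem \ref{thm:BS} gives (III).

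Otherwise $q$ is odd and $\delta N\ne N$, where $\delta\in\GL_2(q)$ has nonsquare determinant. Write $N\cap\delta N=\C(e,I)$ and $N+\delta N=\C(e,I')$. The quotient $Q=\C(e,I')/\C(e,I)$ is the direct sum of the images of $N$ and $\delta N$. Let $\varepsilon$ act as $1$ on the first summand and as $-1$ on the second. It commutes with $\SL_2(q)$ and anticommutes with $\delta$, so it permutes the $\GL_2(q)$-submodules of $Q$. It therefore induces an order automorphism $t\mapsto t^*$ of $I'\setminus I$, together with $\SL_2(q)$-isomorphisms $S_t\to S_{t^*}$. A nonzero scalar cannot anticommute with $\delta$, so $t^*\neq t$ by Schur's lemma.

For $(t_i,t_{i+1})=(0,0),(1,0),(0,1),(1,1)$, the value of $\mu_i(t)$ is, respectively,
\[
e_i,\qquad e_i-1,\qquad p-2-e_i,\qquad p-1-e_i .
\]
As $p$ is odd, two different pairs give the same value only if they are complementary and $e_i=(p-1)/2$. Going once around the indices gives $t^*=\bar t$ and $e=(q-1)/2$. The map $t\mapsto\bar t$ now both preserves and reverses the order of $I'\setminus I$, so this set is an antichain. Hence $Q=\bigoplus S_t$, and $\varepsilon$ interchanges $S_t$ and $S_{\bar t}$. Its fixed space $N/\C(e,I)$ is as in (IV).
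\end{proof}

The theorems of \cite{DTT,Liu} on permutation invariance correspond to the case $\chi=1$ and $\mathrm{char}\,K=p$.

\section{Linear codes with supports invariant under $\PSL_2(q)$}\label{sec:A}

In this section we pass from (3) to (2). The idea is to let the group act on the set of all codes that have the same supports as $\C$, and to show that this set, taken up to rescaling, is too small to carry a nontrivial action. Two lemmas supply the connectivity required by Theorem \ref{thm:reps}.

\begin{lemma}\label{lem:small}
Let $\C$ have $\PSL_2(q)$-invariant supports. If $M(\C)$ has a circuit of size at most $3$, then $\C$ is zero, a rescaling of the repetition code, or an MDS code of dimension $2$.
\end{lemma}

\begin{proof}
If there is a loop, then every point is a loop and $\C=0$. If the smallest circuit has size $2$, then all pairs are circuits, and $\C$ is spanned by a word of full weight.

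Let the smallest circuit have size $3$. All flats of rank $2$ have the same size $s\ge3$. The one through $0$ and $\infty$ is invariant under multiplication by nonzero squares, so $s\ge(q+3)/2$. A point outside it would lie on at least $s$ flats of rank $2$, which gives $q\ge s(s-1)$. This is false, so $E$ has rank $2$.
\end{proof}

The next proof combines the uncrossing of atoms, familiar from vertex-transitive graphs, with the count behind the square root bound.

\begin{lemma}\label{lem:conn}
Let $M$ be a matroid on $n\ge11$ points with a $2$-transitive automorphism group. If $M$ has no circuit and no cocircuit of size at most $3$, then $M$ is $4$-connected.
\end{lemma}

\begin{proof}
We have $\kappa(Z)=|Z|$ for $|Z|\le3$. If $M$ is not $4$-connected, there is thus a set $S$ with $4\le|S|\le n/2$ and $\kappa(S)\le2$. Choose it with $k=\kappa(S)$ least, and then with $|S|$ least. Then
\[
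\kappa(Z)\ge k\ \text{ if }2\le|Z|\le n-2,\qquad \kappa(Z)>k\ \text{ if }3\le|Z|<|S| .
\]
By $2$-transitivity, $S$ has an image $S'\ne S$ that meets $S$. Submodularity and symmetry give
\[
\kappa(S\cap S')+\kappa(S\cup S')\le2k,\qquad \kappa(S\setminus S')+\kappa(S'\setminus S)\le2k .
\]
The complement of $S\cup S'$ has at least $|S\cap S'|$ points, so the first inequality forces $|S\cap S'|\le2$. The second forces $|S\setminus S'|\le2$. Hence $|S|=4$ and $\rk(S)+\rk^*(S)\le6$, so $S$ is both a circuit and a cocircuit.

Fix $x\in S$ and consider the images of $S$ that contain $x$. Each point $y\neq x$ lies in a proportion $3/(n-1)$ of them. A circuit and a cocircuit never meet in exactly one point, so each of these images contains one of the three other points of $S$. Thus $1\le9/(n-1)$, contrary to $n\ge11$.
\end{proof}

Put $q_0(K)=11$ if $|K|\le5$, and $q_0(\gf(\ell))=\max\{11,\ell,\gamma(\ell)\}$ for primes $\ell\ge7$. We can now prove the first main result.

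\begin{theorem}\label{thm:A}
Let $K$ be a prime field or $\gf(4)$, and let $q>q_0(K)$ be a prime power. A linear code $\C$ of length $q+1$ over $K$ has $\PSL_2(q)$-invariant supports if and only if some rescaling of $\C$ is a submodule of $V_K(\chi)$ for a character $\chi:\gf(q)^*\to K^*$. The lifted code of this rescaling is then one of the codes {\rm(I)--(IV)} of Proposition \ref{prop:list}.
\end{theorem}

\begin{proof}
A submodule has invariant supports, because $\SL_2(q)$ acts by monomial maps. Rescaling does not change supports.

Conversely, let $\C$ have invariant supports. We may assume that it is not a rescaling of a trivial code. Since $q>|K|$, there is no MDS code of length $q+1$ and dimension $2$ over $K$. Lemma \ref{lem:small}, applied to $\C$ and $\C^\perp$, shows that $M=M(\C)$ has no circuit or cocircuit of size at most $3$. By Lemma \ref{lem:conn}, $M$ is $4$-connected.

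As $\PSL_2(q)$ preserves $M$, it permutes the rescaling classes of codes over $K$ with matroid $M$. By Theorem \ref{thm:reps} there are fewer than $q$ classes, so by (G1) each class is fixed. Lemma \ref{lem:lift} and Proposition \ref{prop:list} finish the proof.
\end{proof}

A code over $\Kb$ is lifted from $\gf(p^h)$ exactly when it is stable under raising all entries to the power $p^h$. On the functions $x^ay^b$, this operation rotates digits and types by $h$ places. So in case (III) the conditions over $K=\gf(p^h)$ are that $q-1$ divides $e(p^h-1)$ and that $I$ is invariant under rotation by $h$. For the groups of \cite{DTT} we obtain the following.

\begin{corollary}\label{cor:even}
Let $K$ be a prime field or $\gf(4)$, and let $q=2^m>q_0(K)$. Up to rescaling, the codes over $K$ with $\PGL_2(q)$-invariant supports are the four trivial codes, unless $K=\gf(4)$ and $m$ is even. In that case the further codes are those with lifted code $\C(e,I)$, where $e\in\{(q-1)/3,\,2(q-1)/3\}$ and $I$ is invariant under rotation by two places.
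\end{corollary}

\begin{proof}
Cases (II) and (IV) require $q$ odd. Case (III) requires $K$ to have characteristic $2$ and to admit a nontrivial character $\gf(q)^*\to K^*$. Such a character exists only if $K=\gf(4)$ and $3$ divides $q-1$.
\end{proof}

\begin{example}
Let $q=16$ and $K=\gf(4)$. The poset $T_5$ consists of $0000$, $1000$, $0010$, $1010$, $1110$, $1011$, $1111$, and these types contribute $4,2,2,1,2,2,4$ to {\rm(\ref{eq:dim})}. Up to rescaling and conjugation, there are four nontrivial quaternary codes with invariant supports, of dimensions $4$, $8$, $9$ and $13$.

Let $q=27$ and $K=\gf(3)$. Then $e=13$ and $T_e=\{0,1\}^3$. No nonempty antichain is closed under both rotation and complementation, so case {\rm(IV)} does not occur over $K$. Up to rescaling, there are exactly seven ternary codes of length $28$ with $\PSL_2(27)$-invariant supports. Their dimensions are $0,1,8,14,20,27,28$.
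\end{example}

\section{Linear codes with a $\PGL_2(q)$-invariant set of supports of size four}\label{sec:B}

In this section $K$ is any finite field, and Theorem \ref{thm:reps} is not used. Let $\cB$ be a nonempty $\PGL_2(q)$-invariant family of $4$-subsets of $E$. Put
\[
\Xi=\{\xi\in\gf(q)\setminus\{0,1\}:\{\infty,0,1,\xi\}\in\cB\},
\]
and let $\gf(r)$ be the subfield generated by $\Xi$. Note that $r\ge3$. Call $S\subseteq E$ \emph{closed} if it contains every member of $\cB$ that has at least three points in $S$. The \emph{closure} of a set is the smallest closed set containing it.

\begin{lemma}\label{lem:closure}
Take any three points of $E$.
\begin{enumerate}
\item[(I)] Their closure is the $\gf(r)$-subline through them.
\item[(II)] There is a fourth point such that the closure of the four points is $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that the points are $\infty,0,1$. Let $F\cup\{\infty\}$ be their closure. The set $\PG(1,r)$ is closed, so $\Xi\subseteq F\subseteq\gf(r)$. For distinct $a,b\in F$, the map $x\mapsto a+(b-a)x$ sends $F\cup\{\infty\}$ to the closure of $\{\infty,a,b\}$, and hence sends $F$ into $F$. So $F$ is closed under products and under $x\mapsto1-x$. Thus $F\setminus\{0\}$ is a group, and $a-b=a(1-b/a)\in F$ for $a,b\in F$ with $a\ne0$. For $\xi\in\Xi$ we get $-\xi=(1-\xi)-1\in F$, so $-1\in F$. Therefore $F$ is a field, which proves (I).

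For (II) we use Hua's identity, as in the study of inverse-closed subgroups \cite{Mat}. Let $\alpha$ be a primitive element, and let $W\cup\{\infty\}$ be the closure of $\{\infty,0,1,\alpha\}$. By (I), $W$ contains the affine $\gf(r)$-line through any two of its points. Since $r\ge3$ and $0\in W$, it is a subspace. The image of $W\cup\{\infty\}$ under $x\mapsto1/x$ is also closed, so the inverses of the nonzero elements of $W$, together with $0$, form a subspace too. For distinct nonzero $a,b\in W$ it follows that
\[
a-\frac{a^2}{b}=\Bigl(\frac1a+\frac1{b-a}\Bigr)^{-1}\in W .
\]
Taking $a=\alpha^j$ and $b=\alpha^{j-1}$ shows by induction that $W$ contains all powers of $\alpha$.
\end{proof}

The next lemma is related to Rigby's work on affine subplanes \cite{Rig}. We give a proof, because we need affine spaces of any dimension, and different lines may be mapped into the same line.

\begin{lemma}\label{lem:affine}
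Let $W$ be a finite vector space over $\gf(r)$, where $r\ge3$ is a power of $p$. Let $\pi:W\to\PG(2,K)$ be an injective map that takes affine lines into lines and whose image is not collinear. Assume that $|W|\ne9$ or $\mathrm{char}\,K=p$. Then $\mathrm{char}\,K=p$, and the points $\pi(x)$ are represented by vectors $A(x)\in K^3$ such that $x\mapsto A(x)-A(0)$ is additive.
\end{lemma}

\begin{proof}
For an affine line $L$, let $\hat L$ be the line containing $\pi(L)$. Call an affine plane \emph{good} if its image is not collinear. As $r\ge3$, an affine plane is generated by any line and any point off it. So in a good plane, $\pi(x)\in\hat L$ only if $x\in L$.

\emph{Step 1: projectivities.} Let $L,L'$ be parallel lines with $\hat L\ne\hat L'$. Every $L$ has such a parallel, and the two span a good plane. Put $X=\hat L\cap\hat L'$. Project $L$ onto $L'$ from a point $o$ of this plane that is on neither line. In suitable parameters these projections are the maps $s\mapsto\nu s+c$, with $\nu\in\gf(r)\setminus\{0,1\}$ and $c\in\gf(r)$ arbitrary. Each extends to the projection of $\hat L$ onto $\hat L'$ from $\pi(o)$, which fixes $X$.

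The composites $\hat L\to\hat L'\to\hat L$ generate a group of affine maps of $\hat L\setminus\{X\}$. It acts faithfully on $L$, since $|L|\ge3$. It induces all translations of $L$, so $X\notin\pi(L)$. We claim that
\begin{equation}\label{eq:transl}
\text{the translations of $L$ extend to translations of $\hat L\setminus\{X\}$.}
\end{equation}
If $r\ge4$, the group also induces an affine map of $L$ that is not a translation. Then all translations of $L$ are commutators in the group, and (\ref{eq:transl}) follows. If $r=3=\mathrm{char}\,K$, then (\ref{eq:transl}) holds because an affine map of order $3$ is a translation.

We show that the remaining case, $r=3\neq\mathrm{char}\,K$, does not occur. Let $L''$ be the third line of the plane parallel to $L$; it contains all the centres $o$. If $X\in\hat L''$, take $\hat L''$ as the line at infinity. The projections become parallel projections between parallel lines, and we obtain a translation of order $3$, which is impossible. So $\hat L,\hat L',\hat L''$ form a triangle.

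The projectivity of order $3$ on $\hat L$ is determined up to inversion by $\pi(L)$. It has at most two fixed points, so these are the two vertices on $\hat L$. The same holds on the other sides. If $L_1\subseteq W$ is parallel to $L$ and $\hat L_1$ is not a side, then $\hat L_1$ therefore meets each side in a vertex, which is absurd. So $\pi(W)$ lies on three lines. A second direction in the same good plane gives three other lines that cover $\pi(W)$. Hence $|W|=9$, contrary to the hypothesis.

This proves (\ref{eq:transl}), and with it $\mathrm{char}\,K=p$. Moreover, $X$ is the only fixed point of the projectivity extending a nontrivial translation of $L$. So $X$ depends only on $L$, and by symmetry it is the same for $L'$. Two parallel lines with the same image line can both be compared with a third parallel. Thus $X$ depends only on the direction $u\in W\setminus\{0\}$ of $L$. We denote it by $X_u$.

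\emph{Step 2: points at infinity.} Let $\pi(x),\pi(x+u),\pi(x+v)$ be noncollinear. We show that $X_u,X_v,X_{u-v}$ are collinear. The image of each point of the plane $x+\langle u,v\rangle$ lies on two distinct lines, one through $X_u$ and one through $X_v$, and differs from both points. So $X_u\ne X_v$, and the line $X_uX_v$ contains none of these images.

Take $X_uX_v$ as the line at infinity, and give the three points the coordinates $(0,0)$, $(1,0)$, $(0,1)$. Then $\pi(x+su+s'v)=(f(s),g(s'))$, where $f(1)=g(1)=1$, and $f,g$ are additive by (\ref{eq:transl}). In particular $\pi(x+u-v)=(1,-1)$. The line through $(0,0)$ and $(1,-1)$ and the line through $(1,0)$ and $(0,1)$ are distinct and parallel, and both contain $X_{u-v}$. So $X_{u-v}$ is at infinity.

\emph{Step 3: scaling.} Choose vectors $P_x$ representing the points $\pi(x)$, and view each $X_u$ as a subspace of $K^3$. For $x\ne y$, define $\rho(x,y)\in K^*$ by
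\[
\rho(x,y)P_y-P_x\in X_{y-x}.
\]
Then $\rho(y,x)=\rho(x,y)^{-1}$. Let $x,y,z$ have noncollinear images, and let $h$ be a linear form defining the line found in Step 2. Then $\rho(x,y)=h(P_x)/h(P_y)$, and similarly for the other two pairs. Hence $\rho(x,y)\rho(y,z)=\rho(x,z)$. If the images of three distinct points are collinear, the same identity follows by using a fourth point whose image is off their line. With $A(0)=P_0$ and $A(x)=\rho(0,x)P_x$, we therefore have $A(y)-A(x)\in X_{y-x}$ for all $x\ne y$.

Fix $u\ne0$ and put $\Delta(x)=A(x+u)-A(x)$. Let $L$ be the line through $x$ with direction $u$. If $\pi(y)\notin\hat L$, then $\Delta(x)-\Delta(y)\in X_u\cap X_{y-x}=0$. If $\pi(y)\in\hat L$, then the parallel to $L$ through $y$ is also mapped into $\hat L$. In that case $\Delta(x)=\Delta(z)=\Delta(y)$ for any $z$ with $\pi(z)\notin\hat L$. So $\Delta$ is constant for every $u$, which is the required additivity.
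\end{proof}

Let $\mathrm{char}\,K=p$. For distinct $\sigma,\tau\in\{1,p,\dots,p^{m-1}\}$, let $\D_{\sigma,\tau}$ be the four-dimensional code over $\Kb$ whose generator matrix has the columns
\[
(1,\ x^\sigma,\ x^\tau,\ x^{\sigma+\tau})^{T}\ \text{ for }x\in\gf(q),\qquad (0,0,0,1)^T\ \text{ for }x=\infty .
\]
This is a twisted tensor product code in the sense of \cite{GP}. It is spanned by the products $l_1^\sigma l_2^\tau$ of linear forms $l_1,l_2$ on $\gf(q)^2$, so $\GL_2(q)$ acts on it monomially. Any three columns are independent. The columns at $\infty,0,1,\xi$ are dependent exactly when $\xi^\sigma=\xi^\tau$. The following is the second main result.

\begin{theorem}\label{thm:B}
Let $\C$ be a linear code of length $q+1$ over $K$ in which every member of $\cB$ is the support of a codeword. Then $\dim\C\ge q-3$. Assume further that $q\ne9$ or $\mathrm{char}\,K=p$. Then $\dim\C=q-3$ if and only if $\mathrm{char}\,K=p$ and $\overline\C^{\perp}$ is a rescaling of $\D_{\sigma,\tau}$ for some $\sigma\ne\tau$ such that $x^\sigma=x^\tau$ on $\gf(r)$.
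\end{theorem}

\begin{proof}
Put $\D=\C^\perp$, and let $P_x$ be the columns of a generator matrix of $\D$. Each member of $\cB$ gives a relation among four columns with all coefficients nonzero. So every flat of $M(\D)$ is closed, and Lemma \ref{lem:closure}(II) gives $\dim\D\le4$. This is the inequality. The stated condition for equality is clearly sufficient.

Suppose that $\dim\D=4$. By Lemma \ref{lem:closure}, any three columns are independent, and every $\gf(r)$-subline has rank $3$. Fix $a\in E$. Identify $E\setminus\{a\}$ with $\gf(q)$ through the coordinate $z_a=1/(x-a)$, or $z_\infty=x$ if $a=\infty$. The projection of the columns from $P_a$ then satisfies the hypotheses of Lemma \ref{lem:affine}. Hence $\mathrm{char}\,K=p$, and there is a function $w_a:E\setminus\{a\}\to K^*$ with the following property:
\begin{equation}\label{eq:aff}
\text{if $f\in\overline\D$ and $f(a)=0$, then $f/w_a$ is a constant plus an additive function of $z_a$.}
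\end{equation}
Rescale so that $w_\infty=1$.

Let $a\in\gf(q)$ and put $u=x-a$. Let $f,g$ be a basis of the words of $\overline\D$ that vanish at both $a$ and $\infty$. Additive functions from $\gf(q)$ to $\Kb$ are linearized polynomials. So (\ref{eq:aff}), applied at $\infty$ and at $a$, gives vectors $\mathbf a_i,\mathbf b_j\in\Kb^2$ with
\begin{equation}\label{eq:two}
(f,g)=\sum_{i=0}^{m-1}\mathbf a_iu^{p^i}=w_a(x)\sum_{j=0}^{m-1}\mathbf b_ju^{-p^j}\qquad\text{for }u\in\gf(q)^* .
\end{equation}
Since $f$ and $g$ are independent, the $\mathbf a_i$ span $\Kb^2$, and so do the $\mathbf b_j$. The two sums in (\ref{eq:two}) are proportional at every $u$, so
\[
\sum_{i,j}\det(\mathbf a_i,\mathbf b_j)\,u^{p^i-p^j}=0\qquad\text{for }u\in\gf(q)^*.
\]
The integers $p^i+p^j$ with $0\le i\le j<m$ are distinct and lie between $2$ and $q$, so they are distinct modulo $q-1$. Hence the characters $u\mapsto u^{p^i-p^j}$ with $i\ne j$ are nontrivial and pairwise distinct. By the independence of characters,
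\[
\det(\mathbf a_i,\mathbf b_j)=0\qquad\text{whenever }i\neq j.
\]

Choose $i,k$ with $\mathbf a_i,\mathbf a_k$ independent. Then $\mathbf b_j=0$ for $j\notin\{i,k\}$. So $\mathbf b_i,\mathbf b_k$ are independent, and in turn $\mathbf a_j=0$ for $j\notin\{i,k\}$. Put $\sigma_a=p^i$ and $\tau_a=p^k$. After a change of basis, $f=u^{\sigma_a}$ and $g=u^{\tau_a}$. Since $\mathbf b_k$ is a multiple of $\mathbf a_i$ and $\mathbf b_i$ is a multiple of $\mathbf a_k$, the first component of (\ref{eq:two}) gives
\begin{equation}\label{eq:w}
w_a(x)=c_a(x-a)^{\sigma_a+\tau_a}\qquad\text{for }x\in\gf(q)\setminus\{a\},\text{ with }c_a\ne0 .
\end{equation}

Write $\sigma=\sigma_0$ and $\tau=\tau_0$. The word $x^\sigma-x^\tau=(x-1)^\sigma-(x-1)^\tau$ vanishes at $1$ and $\infty$, so $\{\sigma_1,\tau_1\}=\{\sigma,\tau\}$. Thus $\overline\D$ contains the word $x^\sigma-(x-1)^\sigma$, which is $1$ on $\gf(q)$ and $0$ at $\infty$. In other words, $w_\infty$ extended by zero lies in $\overline\D$.

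The hypotheses are unchanged by $x\mapsto1/x$, so $w_0$ extended by zero lies in $\overline\D$ as well. By (\ref{eq:w}) this word is $c_0x^{\sigma+\tau}$ on $\gf(q)$, and it is nonzero at $\infty$. After rescaling the coordinate $\infty$, we have $\overline\D=\D_{\sigma,\tau}$. Finally, for $\xi\in\Xi$ the columns at $\infty,0,1,\xi$ are dependent, so $\xi^\sigma=\xi^\tau$. As $\Xi$ generates $\gf(r)$, the theorem follows.
\end{proof}

\begin{corollary}\label{cor:B}
Let $q\ge13$. Let $\C\neq0$ be a non-MDS code over any finite field $K$, with $\PGL_2(q)$-invariant supports. Suppose that $\C$ or $\C^\perp$ has minimum distance at most $4$; this holds in particular if $\C$ has dimension or codimension at most $4$. Then $\mathrm{char}\,K=p$, and $\overline\C$ or $\overline\C^\perp$ is a rescaling of $\D_{p^i,p^j}$ for some $i\ne j$ with $p^{\gcd(i-j,m)}\ge3$. Moreover, a rescaling of $\C$ is a submodule of some $V_K(\chi)$.
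\end{corollary}

\begin{proof}
By duality we may assume that $\C$ has minimum distance at most $4$. Lemma \ref{lem:small}, applied to $\C^\perp$, shows that the distance is exactly $4$. As $\C$ is not MDS, $\dim\C\le q-3$. Theorem \ref{thm:B}, applied to the supports of size $4$, gives the first conclusion. So $\overline\C$ satisfies (2), and by Lemma \ref{lem:scalar} so does $\C$. Lemma \ref{lem:lift} gives the second conclusion.
\end{proof}

MDS codes have to be excluded, since their supports are invariant under every permutation. The bound $4$ cannot be raised, either for the distance or for the dimension.

\begin{proposition}\label{prop:sharp}
Let $q=s^3$, where $s\ge4$ is a prime power. Over every sufficiently large finite field $K\supseteq\gf(q)$ there is a non-MDS code of dimension $5$ and dual distance $5$ that has $\PGL_2(q)$-invariant supports but does not satisfy {\rm(2)} for $\PSL_2(q)$.
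\end{proposition}

\begin{proof}
Let $\D$ be the span over $K$ of the products $l_1l_2^sl_3^{s^2}$ of linear forms. Its lifted code is $\C(1+s+s^2,\{0\})$, so $\D$ is a simple module of dimension $8$. For any three points, one of these products vanishes exactly there. Hence any four columns are independent. On a $\gf(s)$-subline $B$ the products restrict to cubic forms, so $\D|_B$ is an MDS code of dimension $4$ and length $s+1\ge5$.

For large $K$, some linear map $K^8\to K^5$ is injective on the span of every five columns. It defines a subcode $\D'\subset\D$ with rank function $\min\{\rk,5\}$, where $\rk$ is that of $\D$. So $\D'$ has invariant supports, has dual distance $5$, and is not MDS. Also $\D'|_B=\D|_B$ for every subline $B$.

Suppose that $\D'$ satisfies (2). For $g\in\SL_2(q)$, acting on the module $\D$, we then have $g\D'=\mathbf a\cdot\D'$ for some $\mathbf a$. Restriction to a subline $B$ gives $\D|_B=\mathbf a\cdot\D|_B$. By Lemma \ref{lem:scalar}, $\mathbf a$ is constant on every subline, and hence on $E$. So $\D'$ is a submodule of the simple module $\D$, a contradiction.
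\end{proof}

\section{On the $q$-dimension of $3$-$(q+1,4,\lambda)$ designs}\label{sec:dim}

For the $3$-$(17,4,2)$ design $\bD$ of \cite{DTT}, that paper gives $12\le\dim_{16}\bD\le13$, and it suggests that the supporting code has the least possible dimension. The following theorem confirms this for the whole family, and covers every invariant design with blocks of size $4$.

\begin{theorem}\label{thm:dim}
Let $\bD=(E,\cB)$ be a $\PGL_2(q)$-invariant $3$-$(q+1,4,\lambda)$ design, and let $\gf(r)$ be the field generated by the cross-ratios of its blocks. Then
\[
\dim_q\bD=\begin{cases}q-3,&\text{if }r<q,\\ q-2,&\text{if }r=q.\end{cases}
\]
In particular, the $3$-$(q+1,4,2)$ design of \cite{DTT} has $q$-dimension $q-3$ for every $q=2^m$ with $m\ge4$ even.
\end{theorem}

\begin{proof}
Theorem \ref{thm:B} with $K=\gf(q)$ gives $\dim_q\bD\ge q-3$. If $r<q$, every block is a circuit of $M(\D_{1,r})$. This code has a generator matrix over $\gf(q)$, and the code over $\gf(q)$ with that parity-check matrix attains the bound.

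If $r=q$, no two distinct automorphisms of $\gf(q)$ agree on $\gf(r)$, so Theorem \ref{thm:B} excludes equality. The $[q+1,q-2,4]$ extended Reed--Solomon code has every $4$-set as a support, so $\dim_q\bD=q-2$.

The design of \cite{DTT} is invariant under $\PGL_2(q)$ and is supported by a code of dimension $q-3$ over $\gf(q)$. So it attains the lower bound.
\end{proof}

\section{Summary and concluding remarks}\label{sec:end}

The results of this paper are as follows.
\begin{itemize}
\item Theorem \ref{thm:A} classifies the codes with $\PSL_2(q)$-invariant supports over $\gf(2)$, $\gf(3)$, $\gf(4)$ and $\gf(5)$ for all $q\ge13$, and over every other prime field for all large $q$.
\item Theorem \ref{thm:B} and Corollary \ref{cor:B} classify, over every finite field and for $q\ge13$, the non-MDS codes with $\PGL_2(q)$-invariant supports whose distance or dual distance is at most $4$. Proposition \ref{prop:sharp} shows that this rigidity fails at distance $5$.
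\item Theorem \ref{thm:dim} gives the $q$-dimension of every $\PGL_2(q)$-invariant design with blocks of size $4$.
\end{itemize}

Three points are not settled here. For primes $\ell\ge7$, the threshold in Theorem \ref{thm:A} depends on $\gamma(\ell)$, which we have not made explicit. For odd $q$, we have not decided which codes of types (II) and (IV) have supports invariant under the larger group $\PGL_2(q)$. Finally, we do not prove Theorem \ref{thm:A} for a fixed non-prime field with at least $8$ elements. Our proof applies to any field $K$ with $|K|<q$ once the matroid is known to have at most $q$ representations up to rescaling. Over non-prime fields of order at least $9$, however, $4$-connectivity alone gives no bound depending only on the field \cite{GGW}.

\begin{thebibliography}{99}

\bibitem{BK} J.-H. Baek, J.-L. Kim, A second infinite family of near-MDS codes holding $4$-designs, arXiv:2611.39596, 2026.

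\bibitem{BS} M. Bardoe, P. Sin, The permutation modules for $\GL(n+1,\mathbb F_q)$ acting on $\mathbb P^n(\mathbb F_q)$ and $\mathbb F_q^{n+1}$, J. London Math. Soc. 61, 58--80, 2000.

\bibitem{BN} R. Brauer, C. Nesbitt, On the modular characters of groups, Ann. of Math. 42, 556--590, 1941.

\bibitem{BL} T. Brylawski, D. Lucas, Uniquely representable combinatorial geometries, in: Teorie Combinatorie (Rome, 1973), Accad. Naz. Lincei, Rome, 1976, pp. 83--104.

\bibitem{DTT} C. Ding, C. Tang, V. D. Tonchev, The projective general linear group $\PGL(2,2^m)$ and linear codes of length $2^m+1$, Des. Codes Cryptogr. 89, 1713--1734, 2021; arXiv:2010.09448.

\bibitem{GGW} J. Geelen, B. Gerards, G. Whittle, On inequivalent representations of matroids over non-prime fields, J. Combin. Theory Ser. B 100, 740--743, 2010.

\bibitem{GW} J. Geelen, G. Whittle, Inequivalent representations of matroids over prime fields, Adv. in Appl. Math. 51, 1--175, 2013; arXiv:1101.4683.

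\bibitem{GP} L. Giuzzi, V. Pepe, Families of twisted tensor product codes, arXiv:1107.1066, 2011.

\bibitem{Hup} B. Huppert, Endliche Gruppen I, Springer, Berlin, 1967.

\bibitem{Kahn} J. Kahn, On the uniqueness of matroid representations over $\gf(4)$, Bull. London Math. Soc. 20, 5--10, 1988.

\bibitem{KS} W. Knapp, P. Schmid, Codes with prescribed permutation group, J. Algebra 67, 415--435, 1980.

\bibitem{LM} J. H. van Lint, F. J. MacWilliams, Generalized quadratic residue codes, IEEE Trans. Inform. Theory 24, 730--737, 1978.

\bibitem{Liu} Q. Liu, C. Ding, S. Mesnager, C. Tang, V. D. Tonchev, On infinite families of narrow-sense antiprimitive BCH codes admitting $3$-transitive automorphism groups and their consequences, IEEE Trans. Inform. Theory 68, 2022; arXiv:2109.09051.

\bibitem{Mat} S. Mattarei, Inverse-closed additive subgroups of fields, Israel J. Math. 159, 343--347, 2007.

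\bibitem{Mor} B. Mortimer, The modular permutation representations of the known doubly transitive groups, Proc. London Math. Soc. 41, 1--20, 1980.

\bibitem{Ox} J. Oxley, Matroid Theory, 2nd ed., Oxford University Press, 2011.

\bibitem{OVW} J. Oxley, D. Vertigan, G. Whittle, On inequivalent representations of matroids over finite fields, J. Combin. Theory Ser. B 67, 325--343, 1996.

\bibitem{Rig} J. F. Rigby, Affine subplanes of finite projective planes, Canad. J. Math. 17, 977--1009, 1965.

\bibitem{Ton} V. D. Tonchev, Linear perfect codes and a characterization of the classical designs, Des. Codes Cryptogr. 17, 121--128, 1999.

\bibitem{WWH} L. Wang, H. Wu, S. Hu, $3$-Designs from $\GL_2(\mathbb F_q)$-invariant subspaces of $\mathbb F_q[X,Y]_k$, arXiv:2604.21183, 2026.

\bibitem{WTD} X. Wang, C. Tang, C. Ding, Infinite families of cyclic and negacyclic codes supporting $3$-designs, IEEE Trans. Inform. Theory 69, 2023.

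\bibitem{Ward} H. N. Ward, Quadratic residue codes and symplectic groups, J. Algebra 29, 150--171, 1974.

\bibitem{WQH} H. Wei, S. Qiang, S. Hong, On almost MDS codes holding $(n-k-1)$-designs and an open problem on Witt design, arXiv:2610.29744, 2026.

\bibitem{XTL} C. Xiang, C. Tang, Q. Liu, An infinite family of antiprimitive cyclic codes supporting Steiner systems $S(3,8,7^m+1)$, Des. Codes Cryptogr. 90, 2022.

\end{thebibliography}

\end{document}
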